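\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,tikz}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\ER}{\ensuremath{\exists\mathbb{R}}}

\title{Upward Drawings of Outerplanar Digraphs\\ with Any Number of Slopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An upward planar $k$-slope drawing of a digraph is a crossing-free straight-line drawing whose edges point upward and have at most $k$ different slopes. Klawitter and Zink proved that it is NP-hard to decide whether an outerplanar digraph has such a drawing for $k=3$. They asked about larger $k$ and about membership in NP.

We show that the problem is NP-complete for outerplanar digraphs and every fixed $k\ge3$. This holds with and without a given embedding, and whether or not the drawing has to be outerplanar. The hardness also holds for every prescribed set of $k$ slopes. If $k$ is part of the input, the problem is \ER-complete, again already for outerplanar digraphs.
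\end{abstract}

\section{Introduction}

A drawing of a hierarchy is easier to read if its edges point upward, do not cross, and run in only a few directions. We determine how hard it is to meet these three demands at once for outerplanar digraphs, where the first two are easy to meet.

\paragraph{Upward Planarity.}
A planar drawing of a digraph is \emph{upward} if every edge rises strictly from its tail to its head. Testing for such a drawing is NP-complete in general~\cite{GT01}. It takes polynomial time if the embedding is given~\cite{BDLM94} or if the digraph is outerplanar~\cite{Pap94}.

\paragraph{$k$-Slope Drawings.}
A \emph{$k$-slope drawing} is a straight-line drawing with at most $k$ slopes. The least $k$ for which an upward planar one exists is the \emph{upward planar slope number}. For $k=2$ and a given embedding, Klawitter and Mchedlidze~\cite{KM22} gave a linear-time test.

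Klawitter and Zink~\cite{KZ23} treated $k\ge3$. Besides algorithms for trees and cacti, they proved NP-hardness for outerplanar digraphs with $k=3$, and for upward planar digraphs with any $k\geq 3$ except for $k=4$ with a variable embedding. They left open this exception, all outerplanar cases with $k\ge4$, and membership in NP. Geis and Zink~\cite{GZ24} sharpened the case $k=3$ to outerpaths.

If $k$ is part of the input, the existential theory of the reals (\ER) comes into play. Hoffmann~\cite{Hof17} showed that the planar slope number of undirected graphs is \ER-complete and lies in NP for fixed~$k$. Quapil~\cite{Qua21} carried the \ER-hardness over to upward drawings of planar digraphs. The compendium of Schaefer, Cardinal, and Miltzow~\cite{SCM24} asks whether the upward problem is NP-complete for fixed $k$ (entry CG41), and it lists the upward outerplanar slope number as an open problem (entry CG-Open14).

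\paragraph{Contribution.}
We answer these questions; see Table~\ref{tab}. Deciding whether an upward outerplanar digraph has an upward planar $k$-slope drawing is
\begin{itemize}
\item NP-complete for every fixed $k\ge3$ (Theorems~\ref{thm:np} and~\ref{thm:member}), and
\item \ER-complete if $k$ is part of the input (Theorems~\ref{thm:er} and~\ref{thm:member}).
\end{itemize}
In both reductions, a yes-instance has an outerplanar drawing with a prescribed embedding, whereas a no-instance has no upward planar $k$-slope drawing in any embedding. One construction therefore covers all scenarios, including the missing planar case $k=4$. For outerplanar drawings, both results hold even for outerpaths with attached leaves (Corollary~\ref{cor:path}).

\begin{table}[ht]
\centering
\begin{tabular}{@{}l|cccc@{}}
Graph class & $k=3$ & $k=4$ & $k\ge5$ & $k$ in the input\\
\midrule
Outerplanar, before & NPh \cite{KZ23,GZ24} & ? & ? & NPh \cite{KZ23}\\
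Planar, before & NPh \cite{KZ23} & NPh$^*$ \cite{KZ23} & NPh \cite{KZ23} & \ER c \cite{Qua21}\\
Both, this paper & NPc & NPc & NPc & \ER c
\end{tabular}
\caption{Complexity of upward planar $k$-slope drawing for digraphs known to be upward planar (h: hard, c: complete; $^*$fixed embedding only).}
\label{tab}
\end{table}

From Klawitter and Zink~\cite{KZ23}, who build on ideas of N\"ollenburg and Kraus, we take rigid chains of squares, sliding joints, and the idea of occupying unused slopes by leaves and fans. They also occupy slopes inside the faces, which destroys outerplanarity. We attach material only on the outside and use chords on the inside. A global count of angles then fixes the slope of every edge (Section~\ref{sec:snakes}). The two reductions follow in Sections~\ref{sec:np} and~\ref{sec:er}. The upper bounds in Section~\ref{sec:member} adapt a method of Kratochv\'il and Matou\v{s}ek~\cite{KM94}, as Hoffmann~\cite{Hof17} did in the undirected case.

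\section{Notation and Terminology}

\paragraph{Graph Classes.}
All digraphs are simple. A drawing is \emph{outerplanar} if every vertex lies on the outer face. A digraph is \emph{upward outerplanar} if it has an upward drawing of this kind, and \emph{upward outerplane} if it comes with the embedding of one. An \emph{outerpath} is an outerplanar graph whose inner faces form a path in the dual.

We consider three \emph{scenarios}: the drawing must have a given embedding, or it may have any outerplanar embedding, or it may have any planar embedding. A given embedding includes the left-to-right orders of the incoming and the outgoing edges at each vertex.

\paragraph{Slope Sets.}
The set $S$ of slopes may be prescribed or free. We add unused slopes so that $|S|=k\geq 3$, and we let $d_1,\dots,d_k$ be the upward directions in counterclockwise (ccw) order. After an orientation-preserving linear map,
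\begin{equation}\label{eq:normal}
d_1=(1,-1),\quad d_2=(1,0),\quad d_j=(-u_j,1)\ \ (3\le j\le k),\qquad 0=u_3<u_4<\dots<u_k<1 .
\end{equation}
Every such sequence $(u_j)$ arises from a slope set. We use these coordinates in Sections~\ref{sec:snakes}--\ref{sec:er}. Thus horizontal edges point to the right, vertical edges point to the top, and \emph{diagonals} point in direction $d_1$. The \emph{height}, which increases along every edge, is $x+\eta y$ for some $u_k<\eta<1$.

\paragraph{Slots.}
An edge of direction $d_j$ has \emph{index} $j$. Every vertex has $2k$ \emph{slots} $d_1,\dots,d_k,-d_1,\dots,-d_k$ in ccw order. The first $k$ are for outgoing edges and the others for incoming edges. The \emph{size} of an angle between two edges is one more than the number of slots strictly inside it, so a straight angle has size~$k$. A triangle with indices $i<j<l$ has angles of sizes $j-i$, $l-j$, and $k-(l-i)$. These sum to $k$, and each is at most $k-2$.

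\section{Building Blocks}\label{sec:snakes}

\subsection{Snakes}

We use two kinds of \emph{cells}. A \emph{square} is an axis-parallel square, cut by a diagonal into a \emph{lower triangle} (with the left and the bottom side) and an \emph{upper triangle} (with the top and the right side). A \emph{slider} is an axis-parallel rectangle without a diagonal. Its corners are $s,a,t,b$ in clockwise order from the bottom left, so $s$ is its source and $t$ its sink.

Take a sequence of cells and glue consecutive cells along a full side. The gluing is abstract, that is, we ignore overlaps. A cell is \emph{turning} if it is glued along one horizontal and one vertical side, and \emph{straight} otherwise. We require the following.
\begin{itemize}
\item The first cell is glued along its right side, and the last cell along a vertical side.
\item No two turning cells are consecutive.
\item Every slider is glued along its vertical sides to two straight squares.
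\end{itemize}
We then apply three operations.

\emph{Trimming.} If both glued sides of a turning cell belong to the same triangle, we discard the other triangle of that cell.

\emph{Filling.} Consider an upper triangle whose horizontal side is not glued. Call its bottom right corner $o$, its top right corner $p_3$, and its top left corner $p_{k+1}$. Subdivide the horizontal side into a path $p_{k+1}\to p_k\to\dots\to p_3$, the \emph{rim}, and add a \emph{chord} $o\to p_j$ of index $j$ for $4\le j\le k$. Lower triangles whose horizontal side is not glued are treated symmetrically. Here the symmetry is a half-turn combined with the reversal of all edges, which preserves indices. We call these triangles \emph{filled} and the others \emph{plain}.

\emph{Adding steps.} A filled upper triangle whose vertical side is glued may be turned into a \emph{lever}. To this end, choose \emph{steps} $(\alpha,\beta,\gamma)$ with $4\le\alpha<\beta<\gamma\le k-1$ and pairwise disjoint intervals $[\alpha,\gamma]$. For each step, the rim edges between $p_\gamma$ and $p_\beta$ get index $\alpha$ instead of~$2$. The first and the last rim edge stay horizontal. Levers count as filled triangles.

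The result is a \emph{snake} $K$. It is a biconnected outerpath in which every edge $e$ has an intended index $\lambda(e)$. Every inner face is a triangle or a slider and has one source and one sink.

A \emph{realization} of $K$ for $S$ is a straight-line drawing in which every edge $e$ has direction $d_{\lambda(e)}$. It is \emph{simple} if any two inner faces, as closed polygons, intersect only in their common vertices and edges.

Consider a lever in a realization, with $o$ at the origin and $p_j=y_j\cdot(-u_j,1)$, where $u_{k+1}=1$. A horizontal rim edge preserves $y$, and a rim edge of index $\alpha$ preserves $x+u_\alpha y$. Hence the vertical side of the lever is $M$ times as long as the side of its square, where
\begin{equation}\label{eq:lever}
M=\frac{y_3}{y_{k+1}}=\prod_{\text{steps }(\alpha,\beta,\gamma)}\frac{u_\gamma-u_\alpha}{u_\beta-u_\alpha}.
\end{equation}
All other squares are drawn as (possibly trimmed) squares, and sliders as rectangles. So, for given $S$, a realization is determined up to scaling and translation by the widths of the sliders. These are arbitrary positive numbers.

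\begin{lemma}\label{lem:snake}
Every snake $K$ has the following properties.
\begin{enumerate}
\item[(a)] Every glued vertical side belongs to a filled triangle.
\item[(b)] With respect to $\lambda$, every outer angle has size $1$ or at least $k-1$, except possibly at the vertices $p_\gamma$ of steps. At the corners of sliders it has size $k$.
\item[(c)] Let $e$ be an inner edge on an inner face $f$. The part of $K$ beyond $e$ contains a vertex $z\notin f$ that has an edge to the source of $f$ or an edge from the sink of $f$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) One of the two cells at this side is a straight square, and both of its triangles are filled.

(b) A corner of a cell lies in three cells only at the inside of a turn, and never in four. At the inside of a turn the outer angle is a quadrant, which has size $1$ or $k-1$. At all other corners the inner angles add up to at most $\pi$, and at the corners of sliders to exactly $\pi$. The interior vertices of a rim are straight, except that $p_\beta$ is convex and $p_\gamma$ is reflex.

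(c) If $f$ is a slider, the diagonal of its left neighbor enters $s$, and the diagonal of its right neighbor leaves $t$. Otherwise, by symmetry, $f$ lies in an upper triangle with corners $o,p_3,p_{k+1}$.
\begin{itemize}
\item If $e$ is the diagonal, then $f$ has source $p_{k+1}$. The vertical side of the adjacent lower triangle enters this vertex.
\item If $e$ is the vertical side, then $f$ has sink $p_3$. The diagonal of the adjacent lower triangle, or the top side of the adjacent slider, leaves this vertex.
\item If $e$ is the horizontal side, then $f$ has source $p_{k+1}$ and sink $p_3$. The lower triangle beyond $e$ is adjacent to a further upper triangle, along its diagonal or along its vertical side. In the first case, the vertical side of that triangle leaves $p_3$. In the second case, its diagonal enters $p_{k+1}$.
\item If $e$ is a chord $op_j$, then either $f=op_jp_{j-1}$ has source $o$, and we take $z=p_{k+1}$, or $f=op_{j+1}p_j$ has sink $p_j$, and we take $z=p_{j-1}$.\qedhere
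\end{itemize}
\end{proof}

\subsection{From Snakes to Outerplanar Digraphs}

We extend $K$ to a digraph $G(K)$. We describe the extension in a realization and with a small $\varepsilon>0$, but the resulting embedded digraph depends only on $K$ and $\lambda$.

For every vertex $v$ of $K$ and every slot $d$ strictly inside the outer angle at $v$, add a \emph{spoke} between $v$ and a new vertex $v+\varepsilon d$. For every two consecutive such slots $d,d'$, add the vertex $v+\varepsilon(d+d')$ and join it to the tips of both spokes, which creates a parallelogram. The additions at $v$ form the \emph{fan} of $v$.

Next we \emph{link} some pairs of fans. Let $v\to w$ be the top side of a slider, or the rim edge $p_{\gamma+1}\to p_\gamma$ of a step. This edge is horizontal and has the outer face above it. We join the tips $v+\varepsilon d_3$ and $w-\varepsilon d_1$ by a horizontal edge. Symmetrically, we link the fans at the ends of the bottom side of every slider. No fan takes part in two links. All new edges are directed upward.

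The digraph $G(K)$ has $O(k|V(K)|)$ vertices. All of them lie on the outer face, and the edges at each vertex use distinct slots. Hence the embedding is bimodal, and in- and outdegrees are at most $k$. Every inner face has one source and one sink. In particular $G(K)$ is acyclic, since a shortest directed cycle would have no chord and thus bound an inner face. By Bertolazzi et al.~\cite{BDLM94}, an acyclic bimodal plane digraph is upward if its sources and sinks can be assigned to incident faces so that a face with $n_f$ local sources receives $n_f-1$ of them, or $n_f+1$ if it is the outer face. We assign all of them to the outer face, whose count is then correct by Euler's formula. So $G(K)$ is upward outerplane, whether or not $K$ has a simple realization.

\begin{lemma}\label{lem:rigid}
Let $K$ be a snake and let $S$ be a set of $k$ slopes.
\begin{enumerate}
\item[(a)] If $K$ has a simple realization for $S$, then $G(K)$ has an upward planar drawing with slopes in $S$ and with its given embedding.
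\item[(b)] If $G(K)$ has any upward planar drawing with slopes in $S$, then $K$ has a simple realization for $S$ or for the mirror image of $S$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), choose $\varepsilon$ small enough. Each parallelogram stays between its two slots, and each link runs alongside its boundary edge. We prove (b) in four steps.

\emph{Step 1: $K$ has the intended embedding.}
Let $f$ be an inner face of $K$. In the drawing, the polygon bounded by the cycle of $f$ has its lowest point at the source of $f$ and its highest point at the sink. Let $e$ be an inner edge of $f$. The vertex $z$ from Lemma~\ref{lem:snake}(c) lies outside the polygon. The part of $K$ beyond $e$ remains connected when we delete the ends of $e$, so all of it lies outside. Hence the polygon contains no vertex or edge of $K$ in its interior.

Thus every inner face of $K$ is a bounded face in the drawing of $K$, and adjacent faces lie on different sides of their common edge. After mirroring the drawing (and $S$) if necessary, $K$ has its intended embedding. Let $\mu(e)$ be the index of the edge $e$ in this drawing. It remains to show that $\mu=\lambda$ on~$K$.

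For later use, note that the angles of a slider at $s,a,t,b$ have the sizes
\begin{equation}\label{eq:slider}
\mu(sa)-\mu(sb),\qquad k-\mu(sa)+\mu(at),\qquad \mu(bt)-\mu(at),\qquad k-\mu(bt)+\mu(sb).
\end{equation}
These sum to $2k$, and the sizes at $s$ and $t$ are at most $k-1$.

\emph{Step 2: all spokes lie in the outer face of $K$.}
Each component of $G(K)-V(K)$ comes from one fan or from two linked fans. Together with its spokes, it lies in a single face of $K$. An angle of a triangle has at most $k-3$ slots inside it, and the angle of a slider at $s$ or $t$ has at most $k-2$.

By Lemma~\ref{lem:snake}(b), a nonempty fan without a link has at least $k-2$ spokes, and its vertex is on no slider. A linked pair contains a fan with $k-1$ spokes at the source or sink of a slider or at a vertex $p_{\gamma+1}$, which is on no slider. In each case the component does not fit into an inner face.

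\emph{Step 3: $\mu=\lambda$ on the boundary of $K$.}
Let $\omega_\lambda(v)$ and $\omega_\mu(v)$ be the sizes of the outer angle of $K$ at $v$ under $\lambda$ and $\mu$. There are $\omega_\lambda(v)-1$ spokes at $v$, so Step~2 gives $\omega_\mu(v)\ge\omega_\lambda(v)$. Under both $\lambda$ and $\mu$, the sizes sum to $2k$ around each vertex, to $k$ in each triangle, and to $2k$ in each slider. Therefore $\sum_v\omega_\mu(v)=\sum_v\omega_\lambda(v)$, and so $\omega_\mu(v)=\omega_\lambda(v)$ for all $v$.

It follows that consecutive boundary edges have the same value of $\mu-\lambda$ modulo $2k$. Since $|\mu-\lambda|\le k-1$, this value is constant along the boundary. At the top right corner of the first cell, the outer angle runs ccw from an outgoing edge $e$ to an incoming edge. It contains $k-\mu(e)$ outgoing slots, and they are all occupied by the $k-\lambda(e)$ outgoing spokes. So the constant is~$0$.

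\emph{Step 4: $\mu=\lambda$ on the inner edges.}
Consider a filled upper triangle; lower ones are symmetric. Its first and last rim edge have index $2$ by Step~3. Comparing edges that enclose an angle of a triangular face, we obtain
\[
\mu(p_{k+1}o)<\mu(p_{k+1}p_k)=2\qquad\text{and}\qquad 2=\mu(p_4p_3)<\mu(op_3)<\mu(op_4)<\dots<\mu(op_k)\le k .
\]
So all of its edges have their intended indices. By Lemma~\ref{lem:snake}(a) and Step~3, every vertical side now has index $3$. In a plain triangle, the indices of the diagonal, the horizontal side, and the vertical side increase in this order, so they are $1,2,3$. This covers all inner edges.
\end{proof}

\section{Outerplanar Digraphs and Fixed $k\ge3$}\label{sec:np}

We reduce from 3-colorability of planar graphs, which is NP-complete~\cite{GJS76}. Let $H$ be a planar graph with $n$ vertices and $m\geq 1$ edges, and without isolated vertices. We compute a visibility representation~\cite{RT86,TT86}. In it, the vertices are disjoint horizontal segments, and every edge is a vertical segment that joins its ends and meets no other vertex. After a small perturbation, the vertices occupy distinct \emph{rows} $1,\dots,n$ from top to bottom, and the edges occupy distinct \emph{columns} $1,\dots,m$. Let $I_i$ be the interval of columns covered by the vertex in row $i$. Set
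\[
N=8nm,\qquad L=3N,\qquad W=6nmL .
\]

We describe a snake $K_H$ without levers by a lattice path, with a unit square centered at each of its lattice points. For row $i$, take the \emph{baseline} $y=-6i$ from $x=-W$ to $x=(6m+1)W$. Join the baselines $i$ and $i+1$ by a vertical segment, at their right ends if $i$ is odd and at their left ends otherwise. For $0\le z\le3m$, \emph{zone} $z$ is the $x$-range of radius $W$ around $2Wz$. Column $c$ owns the zones $3c-2$ and $3c-1$.

We now insert detours; see Figure~\ref{fig:np}. Their coordinates are relative to the center of the zone on the baseline. The detour $U(x,w,h)$ leaves the baseline at $x-w$, descends by $h$, runs to $x+w$, and returns to the baseline.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=.25,thick]
\draw (-9,0)--(-7,0)--(-7,-2)--(-5,-2)--(-5,0)--(5,0)--(5,-2)--(0,-2)--(0,-4)--(10,-4)--(10,0)--(12,0);
\draw[line width=4pt,gray] (1.5,-2)--(3.5,-2);
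\node at (-6,-3.3) {\small wall};
\draw (17,0)--(23,0)--(23,-6)--(25,-6)--(25,0)--(41,0);
\draw (17,-6)--(21,-6)--(21,-8)--(27,-8)--(27,-6)--(31,-6)--(31,-8)--(37,-8)--(37,-6)--(41,-6);
\node at (28,-2.5) {\small finger};
\node at (34,-9.3) {\small pocket};
\end{tikzpicture}
\caption{The lattice paths of a fold (left, slider in gray) and of a contact (right).}
\label{fig:np}
\end{figure}

A \textbf{fold} consists of the \emph{wall} $U(-L-1,1,2)$ and the detour with corners
\[
(L,0),\ (L,-2),\ (0,-2),\ (0,-4),\ (2L,-4),\ (2L,0).
\]
The squares centered at $(2,-2),\dots,(L-2,-2)$ are merged into one slider of width $L-3$. For $0\le c\le m$, row $i$ gets a fold in zone $3c$ unless both $c$ and $c+1$ lie in $I_i$.

The sliders cut the snake into \emph{pieces}. Let $P(i,c)$ be the piece that contains baseline $i$ in the zones of column $c$. It is the same piece for all $c\in I_i$, and we let it represent the vertex in row $i$. For $c\notin I_i$, the piece $P(i,c)$ belongs to column $c$ alone.

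For every edge of $H$, say in column $c$ between the rows $i<i'$, and for every $j$ with $i\le j<i'$, we add a \textbf{contact} between $P(j,c)$ and $P(j+1,c)$. It lies in zone $3c-2$ if $j$ is odd and in zone $3c-1$ otherwise. Row $j$ gets the \emph{finger} $U(0,1,6)$. Row $j+1$ gets the \emph{pockets} $U(dN,3,2)$ for $d\in D$, where
\[
D=\{0\}\ \text{ if } j+1<i',\qquad D=\{-2,-1,1,2\}\ \text{ if } j+1=i'.
\]
The finger and the pockets of one row in one column lie in different zones. The pieces $P(j,c)$ and the contacts form a subdivision $H'$ of $H$, plus isolated nodes, with at most $nm$ edges. Every segment of the lattice path has length at least $2$, so $K_H$ is a snake.

\begin{theorem}\label{thm:np}
Let $k\ge3$. The upward outerplane digraph $G=G(K_H)$ can be computed in polynomial time and has the following properties.
\begin{enumerate}
\item[(a)] If $H$ is 3-colorable, then, for every set $S$ of $k$ slopes, $G$ has an upward planar drawing with slopes in $S$ and with its given embedding.
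\item[(b)] Otherwise, $G$ has no upward planar $k$-slope drawing.
\end{enumerate}
Hence the problem is NP-hard for upward outerplanar digraphs in all three scenarios, both for free slopes and for every prescribed slope set.
\end{theorem}

\begin{proof}
The snake has polynomial size. As it has no levers, the shapes of its cells do not depend on $S$. Up to scaling and translation, a realization arises by shifting every piece horizontally from the position described above. If, in a fold, the right piece is shifted by $\tau$ relative to the left piece, then the slider has width $L-3-\tau$. By Lemma~\ref{lem:rigid}, it suffices to show that $K_H$ has a simple realization if and only if $H$ is 3-colorable.

Suppose that $H$ is properly colored with $0,1,2$. Shift the piece of each vertex by $N$ times its color. Shift the pieces that subdivide an edge like the upper end of that edge, and leave all other pieces in place. Every detour stays in its zone. In each fold we have $|\tau|\le2N=L-N$. So the slider has positive width, and the two vertical segments of the right piece stay clear of the wall and of the segment at $x=L$. Folds and pockets have depth at most $4$ and do not reach the next row. Each finger is centered in a pocket, with a gap of width $1$ on three sides. Hence the realization is simple.

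Conversely, take a simple realization. In a fold, $\tau<L-3$. The slider and its two neighboring squares cover the range $[\tau+\frac12,L-\frac12]$ at $y=-2$. They must avoid the square of the wall centered at $(-L-1,-2)$, so $\tau>-L-1$. There are at most $2nm$ sliders, so the shifts of any two pieces differ by at most $2nm(L+1)\le W/2$.

Now consider a contact, and let $\tau$ be the shift of $P(j,c)$ relative to $P(j+1,c)$. The middle square at the tip of the finger is centered on baseline $j+1$, at distance $|\tau|\le W/2$ from the center of the zone in $P(j+1,c)$. In this zone, straight squares of $P(j+1,c)$ cover the baseline except for the intervals $(dN-\frac72,dN+\frac72)$ with $d\in D$. Therefore $|\tau-dN|<3$ for some $d\in D$, and we label the contact with this $d$.

Along any cycle of $H'$, the signed sum of the values $\tau$ is zero. So $N$ times the signed sum of the labels has absolute value less than $3nm<N$, and the signed sum of the labels is zero as well. Hence the labels are the differences of an integer function $\varphi$ on the nodes of $H'$. For adjacent vertices of $H$, the values of $\varphi$ differ by $1$ or $2$. Thus $\varphi \bmod 3$ is a proper coloring of $H$.
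\end{proof}

\section{Outerplanar Digraphs and Unbounded $k$}\label{sec:er}

We now let the slopes themselves carry the variables, and we use levers to test inequalities between them. As in the proofs of Mn\"ev's universality theorem (see~\cite{Mat14}), numbers are encoded as projective invariants.

\subsection{An Arithmetic Problem}

A \emph{triple system} has unknown triples $(p_i,q_i,r_i)$ of positive reals with $r_i=p_i(1+q_i)$, and a list of \emph{tests}. A test has the form $\prod_a(1+a)<2$ or $\prod_a(1+a)>2$, where $a$ ranges over two or three entries of different triples.

\begin{lemma}\label{lem:triple}
It is \ER-hard to decide whether a triple system has a solution.
\end{lemma}

\begin{proof}
A \emph{variable} is the first entry of a triple created for this purpose. We simulate the relations on the left by the conditions on the right. In each line, $y$ and $w$ are new variables and $(p,q,r)$ is a new triple.
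\[
\begin{array}{lll}
\text{(i)} & a<b & (1+a)(1+y)<2<(1+b)(1+y)\\
\text{(ii)} & (1+a)(1+b)<1+c\quad & (1+a)(1+b)(1+y)<2<(1+c)(1+y)\\
\text{(iii)} & a(1+b)<c & a<p,\quad b<q,\quad r<c\\
\text{(iv)} & a+b<c & b<w(1+a),\quad (1+a)(1+w)<1+c\\
\text{(v)} & ab<c & a(1+b)<w,\quad w<a+c
\end{array}
\]
Each line may also be read with all inequalities reversed. Lines (iii)--(v) use only earlier lines, and (ii) is used only with $a$ and $b$ from different triples.

In each line the conditions imply the relation. Conversely, there is an absolute constant $\varepsilon_0>0$ such that the conditions can be met whenever the relation holds and the entries in it are below $\varepsilon_0$. Indeed, $y$ exists as soon as both products to be compared are below $2$. In (iii) we take $(p,q)$ close to $(a,b)$, in (iv) we take $w$ close to $b/(1+a)$, and in (v) we take $w$ close to $a(1+b)$.

We reduce from the solvability over $\mathbb R$ of a system of strict inequalities $f_j(x_1,\dots,x_n)>0$ with integer coefficients, which is \ER-complete~\cite{SS17}; see also~\cite[Proposition~3.5]{Mat14}. Let $\Delta\ge1$ bound the degrees, which are written in unary. Substitute $x_i=(y_i-z_i)/x_0$ with positive unknowns $x_0,y_i,z_i$, and multiply by $x_0^\Delta$. We expand products by
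\[
(P-Q)(y-z)=(Py+Qz)-(Pz+Qy),
\]
form coefficients by repeated doubling, and add $x_0^\Delta$ to both sides. This gives an equivalent system of inequalities $P_j>Q_j$ in positive unknowns. All $P_j$ and $Q_j$ are homogeneous of degree $\Delta$. They are computed by a polynomial-size circuit with gates $+$ and $\times$ and without constants.

Create a variable $a=a^-=a^+$ for each input $a$. For each gate $g=a\circ b$, create variables $g^-,g^+$ and demand $g^-<a^-\circ b^-$ and $g^+>a^+\circ b^+$. Finally demand $Q_j^+<P_j^-$ for all $j$.

In any solution, $g^-$ and $g^+$ bound the value of $g$ from below and above, so $P_j>Q_j$. Conversely, a solution of the system $P_j>Q_j$ can be scaled down until all inputs and gates have values below $\varepsilon_0$. By continuity, we can then choose all $g^\pm$ close to these values so that every demand is met.
\end{proof}

\subsection{The Reduction}

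Given a system with $B$ triples, set $k=4B+4$. For triple $i$, let $g_1,g_2,g_3$ be the consecutive differences of $u_{4i}<u_{4i+1}<u_{4i+2}<u_{4i+3}$, and put
\[
p_i=\frac{g_2}{g_1},\qquad q_i=\frac{g_3}{g_2},\qquad r_i=\frac{g_2+g_3}{g_1}=p_i(1+q_i).
\]
In this way every slope set assigns values to the triples, and every assignment comes from a slope set. In~\eqref{eq:lever}, the steps
\[
(4i,4i+1,4i+2),\qquad(4i+1,4i+2,4i+3),\qquad(4i,4i+1,4i+3)
\]
contribute the factors $1+p_i$, $1+q_i$, and $1+r_i$. So for every test there is a lever whose ratio $M$ is the product in that test.

A \textbf{test gadget} is a snake with this lever as its only lever and without sliders; see Figure~\ref{fig:er}. Put the corner $o$ of the lever at the origin, let $X$ be the side of its square, and let $Y=MX$. The squares up to and including the one with the lever form the \emph{left part} and have side $X$. The remaining squares form the \emph{right part} and have side $Y$. Write $[i,j]$ for the square $[i,i+1]\times[j,j+1]$, scaled by $X$ or $Y$ accordingly. The lever lies in $[-1,0]$. The gadget runs horizontally or vertically from each listed square to the next:
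\[
\begin{array}{l|l|l}
\text{test}&\text{left part}&\text{right part}\\\hline
M>2&[-3,-4],[-1,-4],[-1,0]&[0,0],[2,0],[2,-3],[0,-3],[0,-5],[4,-5]\\
M<2&[-5,-6],[-1,-6],[-1,-4],[-3,-4],[-3,0],[-1,0]&[0,0],[0,-3],[2,-3]
\end{array}
\]

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=.3]
\draw[fill=gray!40] (-3,-4)--(0,-4)--(0,2.4)--(-.88,2.4)--(-.6,1)--(-1,1)--(-1,-3)--(-3,-3)--cycle;
\draw[fill=gray!10,scale=2.4] (0,0)--(0,1)--(2,1)--(3,0)--(3,-3)--(1,-3)--(1,-4)--(5,-4)--(5,-5)--(1,-5)--(0,-4)--(0,-2)--(2,-2)--(2,0)--cycle;
\fill (0,0) circle (.18);
\begin{scope}[shift={(24,-2)}]
\draw[fill=gray!40] (-5,-6)--(0,-6)--(0,-4)--(-1,-3)--(-2,-3)--(-2,0)--(0,0)--(0,1.6)--(-.72,1.6)--(-.6,1)--(-3,1)--(-3,-3)--(-2,-4)--(-1,-4)--(-1,-5)--(-5,-5)--cycle;
\draw[fill=gray!10,scale=1.6] (0,1)--(1,0)--(1,-2)--(3,-2)--(3,-3)--(1,-3)--(0,-2)--cycle;
\fill (0,0) circle (.18);
\end{scope}
\end{tikzpicture}
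\caption{Outlines of the gadgets for $M>2$ (left) and $M<2$ (right). The left part is dark and the dot is $o$.}
\label{fig:er}
\end{figure}

\begin{lemma}\label{lem:test}
The realization of a test gadget for $S$ is simple if and only if $S$ passes the test.
\end{lemma}

\begin{proof}
The lever lies in the wedge $\{x\le0,\ x+y\ge0\}$ and is star-shaped from $o$. The rest of the left part lies in $\{x\le 0,\ x+y\le0\}$ and meets the wedge only in the diagonal of the lever. So the left part is simple by itself, and so is the right part.

The left part lies in $x\le0$ and the right part in $x\ge0$. They are glued along the range $[0,Y]$ of the $y$-axis. Taking the trimming into account, they meet the axis otherwise in the following ranges. For the test $M>2$, the left part covers $[-4X,0]$ and the right part covers $[-4Y,-2Y]$. These are disjoint exactly if $Y>2X$. For the test $M<2$, the left part covers $[-6X,-4X]$ and the right part covers $[-2Y,0]$. These are disjoint exactly if $Y<2X$.
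\end{proof}

\begin{theorem}\label{thm:er}
Given an upward outerplane digraph $G$ and an integer $k$, it is \ER-hard to decide whether $G$ has an upward planar $k$-slope drawing. This holds in all three scenarios.
\end{theorem}

\begin{proof}
Given a triple system, build one gadget for each test. Join the last square of each gadget to the first square of the next by a slider. This yields a snake $K$, and $G=G(K)$ has polynomial size.

If $G$ has an upward planar $k$-slope drawing in any embedding, then $K$ has a simple realization for some slope set by Lemma~\ref{lem:rigid}(b). By Lemma~\ref{lem:test}, this one slope set passes all tests, so it gives a solution of the system.

Conversely, choose $S$ according to a solution. Then every gadget is simple. It also avoids the horizontal half-strips to the left of its first square and to the right of its last square. Make the sliders so wide that the gadgets have disjoint $x$-ranges. The realization of $K$ is then simple, and Lemma~\ref{lem:rigid}(a) yields a drawing of $G$ with its given embedding. The claim follows from Lemma~\ref{lem:triple}.
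\end{proof}

\begin{corollary}\label{cor:path}
If the drawing must be outerplanar, with or without a given embedding, then the hardness results of Theorems~\ref{thm:np} and~\ref{thm:er} hold for digraphs that consist of a biconnected outerpath and leaves attached to it.
\end{corollary}

\begin{proof}
Keep only $K$ and the spokes of $G(K)$. Lemma~\ref{lem:rigid}(a) passes to this subgraph. In an outerplanar drawing, $K$ has its unique outerplanar embedding up to mirroring, and all spokes lie in the outer face. This replaces Steps 1 and 2 in the proof of Lemma~\ref{lem:rigid}(b). Steps 3 and 4 use nothing but $K$ and the spokes.
\end{proof}

\section{Planar Digraphs}\label{sec:member}

The matching upper bounds hold for all planar digraphs.

\begin{theorem}\label{thm:member}
In all three scenarios, deciding whether a digraph has an upward planar $k$-slope drawing is in \ER. For fixed $k$ it is in NP, both for free slopes and for every fixed set of algebraic slopes.
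\end{theorem}

\begin{proof}
Let $G$ have $n$ vertices; we may assume $k\le n^2$. We return to the usual coordinates and write the directions as $(a_j,1)$ with $a_1>\dots>a_k$. Put $\ell_0=y$ and $\ell_j=x-a_jy$.

Let $A$ and $A'$ be disjoint vertices or edges of a drawing. The set $A-A'$ avoids the origin. It is a point, or a segment or parallelogram whose sides have slopes in $S$. Hence some $\ell_j$ has constant nonzero sign on it, that is, $\ell_j$ strictly separates $A$ from $A'$.

We guess an index $\mu(e)$ for every edge, a separating $\ell_j$ and its sign for every pair of vertices or edges without a common vertex, and a lowest vertex in every component. These data determine the embedding of each component, including its outer face, so we can check it against the scenario. The relative position of the components is irrelevant, since they can be shrunk and moved.

After scaling, a drawing with the guessed data is a solution of the following system. Each edge $uv$ satisfies $\ell_{\mu(uv)}(u)=\ell_{\mu(uv)}(v)$ and $y(v)-y(u)\ge1$. Each separation holds with a gap of at least~$1$. No vertex is lower than the chosen vertex of its component. Conversely, every solution is an upward planar drawing with the guessed embedding. The system has the form $C(a)z\ge h$, where $z\in\mathbb R^{2n}$, the vector $h$ is integral, and the entries of $C(a)$ are integer polynomials of degree at most $1$ in $a=(a_1,\dots,a_k)$. The guesses and their check can be encoded by $0/1$ variables, so the problem is in \ER.

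Now fix $k$. If the system is feasible for some $a$, consider a minimal face of its polyhedron. It contains a point that is obtained by setting some coordinates to zero and solving a nonsingular square subsystem with equality. We guess this subsystem as well. By Cramer's rule, $z=Z(a)/\delta(a)$, where $\delta$ and the entries of $Z$ are integer polynomials of degree at most $2n$ in $k$ variables. They can be computed in polynomial time by interpolation. It remains to decide the sentence
\[
\exists a:\quad a_1>\dots>a_k,\qquad \delta(a)\ne0,\qquad \delta(a)\,\bigl(C(a)Z(a)-\delta(a)h\bigr)\ge0 .
\]
Existential sentences over the reals with a fixed number of variables can be decided in time polynomial in the number, degree, and bit size of their polynomials~\cite{Ren92}. For a fixed algebraic slope set, we add a fixed formula that defines $a$.
\end{proof}

This covers the uniform angles and the regular grid setting of~\cite{KZ23}; a horizontal slope is first removed by a rational linear map. For a fixed rational slope set, the proof also shows that rational coordinates with polynomially many bits always suffice.

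\section{Concluding Remarks}

For outerplanar and planar digraphs, upward planar $k$-slope drawing is NP-complete for every fixed $k\ge3$ and \ER-complete for unbounded $k$. With a given embedding, the bound $k\geq 3$ is best possible unless $\mathrm P=\mathrm{NP}$, since two slopes can be handled in linear time~\cite{KM22}.

Our results say nothing about cacti, where Klawitter and Zink~\cite{KZ23} ask for an algorithm that is polynomial in both the size of the digraph and $k$. Our instances also have cut vertices, and we do not know whether the leaves in Corollary~\ref{cor:path} can be avoided for $k\ge4$. Finally, Lemma~\ref{lem:rigid} relies on upwardness. It would be interesting to find a substitute that settles the planar slope number of undirected outerplanar graphs.

\end{document}
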